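\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{sp}}_k}
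\newcommand{\DG}{\mathrm{DG}^{\mathrm{gm}}_k}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{The Atiyah--Segal formula and the McKay correspondence\\ for categorical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The equivariant categorical measure of a variety with a finite group action differs, in general, from the categorical measure of the extended quotient. We find a formula that holds for every action, and for every smooth projective Deligne--Mumford stack, in the Grothendieck ring of geometric dg-categories tensored with $\Q$. Namely, the categorical measure of varieties has exactly one extension to stacks that obeys the projective bundle formula and ignores roots of line bundles, and the value of this extension on the inertia stack is the class of the derived category. We also express the equivariant categorical measure through a resolution of the ordinary quotient. It follows that the equalities predicted by the derived McKay correspondence hold, up to torsion, for all finite groups and in all dimensions.
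\end{abstract}

\tableofcontents

\section{Introduction}

Given a variety $X$ with an action of a finite group $G$, we compute the class of its equivariant derived category in terms of derived categories of ordinary varieties. The ground field $k$ is algebraically closed of characteristic zero.

\bigskip

Let us recall where the problem comes from. Atiyah and Segal~\cite{AS} showed that complexified equivariant topological $K$-theory is a direct sum over the set $C(G)$ of conjugacy classes. The summands are $K$-groups of the pieces of the {\it extended quotient}
$$
X/^{\ex}G=\coprod_{[g]\in C(G)}X^g/Z(g)\,,
$$
where $Z(g)$ is the centralizer of $g$. Vistoli~\cite{Vis} proved a version for algebraic $K$-groups, and Tabuada and Van den Bergh~\cite{TVdB} proved one for all additive invariants of dg-categories. In each of these results the order of $G$ is inverted in the coefficients of the invariant.

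Bergh, Gorchinskiy, Larsen, and Lunts~\cite{BGLL} asked what remains of this decomposition in the Grothendieck ring $K_0(\DG)$ of geometric dg-categories, whose relations come from semiorthogonal decompositions. The {\it categorical measure} $\mu$ of~\cite{BLL} and its equivariant version $\mu^G$ take values in this ring. They are additive with respect to stratifications and send a smooth projective variety to the class of its (equivariant) derived category. It is proved in~\cite{BGLL} that
\begin{equation}\label{eq:naive}
\mu^G(X)=\mu(X/^{\ex}G)
\end{equation}
under certain conditions on the stabilizers, and that~\eqref{eq:naive} is false in general. This leaves the question of what the correct right hand side is.

\medskip

A second candidate for $\mu^G(X)$ comes from birational geometry. The derived McKay correspondence predicts an equivalence $D^G(X)\simeq D^b(Y)$ for a crepant resolution $Y\to X/G$, and hence the equality $\mu^G(X)=\mu(Y)$ when $X$ is smooth projective. The equivalence is known in dimension three and for symplectic resolutions given by $G$-Hilbert schemes~\cite{BKR}, and in toric situations~\cite{Kaw1}, but it is open in general. Kawamata~\cite[\S\,7]{Kaw2} proved that $K$-equivalent smooth projective {\it varieties} have the same categorical measure up to torsion. The motivic McKay correspondence of Batyrev~\cite{Bat}, Denef and Loeser~\cite{DL}, and Yasuda~\cite{Yas} does not give the analogous statement for $\mu^G(X)$: it compares $Y$ with the extended quotient, and then one would need~\eqref{eq:naive}.

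\medskip

Like Kawamata, we work in
$$
K_0(\DG)_{\Q}:=K_0(\DG)\otimes_{\Z}\Q\,.
$$
This is very different from taking invariants with rational coefficients. For example, when $k=\mathbb C$, the logarithm of the order of the torsion in topological $K_1$ defines a homomorphism $\epsilon\colon K_0(\DG)\to\mathbb R$, which survives in $K_0(\DG)_{\Q}$. The failure of~\eqref{eq:naive} is detected by $\epsilon$, see~\cite[Theor.\,C]{BGLL}.

\bigskip

We now state the results. Let $K_0(\DM)$ be the Grothendieck ring of smooth projective Deligne--Mumford stacks from~\cite[\S\,3.4]{BGLL}. For such a stack $\cX$, let $\mu(\cX)$ be the class of its derived category and let $I\cX$ be its inertia stack. For a line bundle $L$ on $\cX$, let $\cX_{r^{-1}L}$ be the gerbe of $r$-th roots of $L$. Any homomorphism $\nu$ on $K_0(\DM)$ gives an additive function $\nu^G$ on all $G$-varieties, determined by $\nu^G(X)=\nu([X/G])$ for $X$ smooth projective.

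\begin{maintheo}\label{thmA}
There is a unique homomorphism of groups $\nu\colon K_0(\DM)\to K_0(\DG)_{\Q}$ such that
\begin{itemize}
\item[(i)] $\nu(X)=\mu(X)$ for any smooth projective variety $X$;
\item[(ii)] $\nu\big(\PP(\cV)\big)=m\cdot\nu(\cX)$ for any vector bundle $\cV$ of rank $m$ on $\cX$;
\item[(iii)] $\nu(\cX_{r^{-1}L})=\nu(\cX)$ for any line bundle $L$ on $\cX$ and any $r\geqslant1$.
\end{itemize}
For every smooth projective Deligne--Mumford stack $\cX$, we have
$$
\mu(\cX)=\nu(I\cX)\,.
$$
For every finite group $G$ and every $G$-variety $X$, we have
\begin{equation}\label{eq:AS}
\mu^G(X)=\sum_{[g]\in C(G)}\nu^{Z(g)}(X^g)\,.
\end{equation}
\end{maintheo}

Thus the decomposition over conjugacy classes always holds, provided that each piece is regarded as a quotient stack and is measured by $\nu$. The uniqueness assertion is an essential part of the theorem: conditions (i)--(iii) do not mention sheaves on stacks, so the right hand side of~\eqref{eq:AS} is determined by the categorical measure of varieties. Conditions (ii) and (iii) are identities from Ekedahl's Grothendieck ring of Artin stacks~\cite{Ek1} with the class $\mathbb L$ of the affine line set equal to~$1$. The categorical measure does not extend to that ring, in which $\mathbb L-1$ is invertible. One can view $\nu$ as the missing extension on Deligne--Mumford stacks.

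\medskip

The next theorem gives an explicit expression for $\mu^G(X)$. Let $G$ act effectively on a smooth connected quasi-projective variety $X$. Let $B$ be the $\Q$-divisor on $X/G$ such that $K_{X/G}+B$ pulls back to $K_X$. Choose a projective log resolution $f\colon Y\to X/G$ of this pair and write
$$
K_Y+\sum_{i\in\Lambda}(1-a_i)E_i=f^*(K_{X/G}+B)\,.
$$
All $a_i$ are positive. For $J\subset\Lambda$, let $E_J^{\circ}\subset Y$ consist of the points that lie on $E_i$ exactly for $i\in J$.

\begin{maintheo}\label{thmB}
In $K_0(\DG)_{\Q}$, we have
$$
\mu^G(X)=\sum_{J\subset\Lambda}\frac{\mu(E_J^{\circ})}{\prod_{j\in J}a_j}\,.
$$
Moreover, for every smooth projective Deligne--Mumford stack $\cX$, both $\mu(\cX)$ and $\nu(\cX)$ are rational linear combinations of categorical measures of smooth projective varieties.
\end{maintheo}

The sum in Theorem~\ref{thmB} is Batyrev's stringy invariant of the pair $(X/G,B)$. So we obtain the McKay correspondence for categorical measures, together with an extension of Kawamata's theorem to orbifolds.

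\begin{maintheo}\label{thmC}
\hspace{0cm}
\begin{itemize}
\item[(i)] Let $G$ act on a smooth connected quasi-projective variety $X$ freely in codimension one, and let $Y\to X/G$ be a projective crepant resolution. Then $\mu^G(X)-\mu(Y)$ is a torsion element of $K_0(\DG)$.
\item[(ii)] If $\cX$ and $\cX'$ are $K$-equivalent smooth projective orbifolds, then $\mu(\cX)-\mu(\cX')$ is a torsion element of $K_0(\DG)$.
\end{itemize}
\end{maintheo}

This falls short of the derived McKay correspondence in two respects. We construct no functors, and we do not know whether these torsion elements vanish.

\medskip

The measure $\nu$ can be computed in the two basic non-effective cases.

\begin{maintheo}\label{thmD}
\hspace{0cm}
\begin{itemize}
\item[(i)] For every finite group $G$ and every smooth projective Deligne--Mumford stack $\cX$, we have $\nu(\cX\times BG)=\nu(\cX)$. In particular, $\nu(BG)=1$.
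\item[(ii)] Let $G$ be a central extension of $H$ by $\Z/n\Z$, acting on a smooth projective variety $X$ through a free action of $H$. Let $V$ be a representation of $G$ of dimension $d\geqslant1$ on which $\Z/n\Z$ acts by a faithful character. Then
$$
\nu^G(X)=\frac1d\,\mu\big((X\times\PP(V))/H\big)\,.
$$
\end{itemize}
\end{maintheo}

Part~(i) should be contrasted with Ekedahl's theorem~\cite{Ek2} that the class of $BG$ in his ring differs from $1$ when the Bogomolov multiplier of $G$ is non-trivial. Part~(ii) accounts for the counterexample to~\eqref{eq:naive} in~\cite{BGLL}: each term of~\eqref{eq:AS} sees a Severi--Brauer scheme, which the coarse quotient forgets.

\bigskip

The proofs rest on a statement that does not involve categories. We say that a homomorphism from $K_0(\DM)$ to a $\Q$-vector space is a {\it measure of height $h$} if it satisfies the projective bundle formula and passing to $\cX_{r^{-1}L}$ multiplies it by $r^h$. So $\nu$ has height zero, while $\mu$ has height one. The word ``height'' is suggested by the role of iterated inertia in the character theory of Hopkins, Kuhn, and Ravenel~\cite{HKR}.

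\begin{maintheo}\label{thmE}
Let $h\in\Z$.
\begin{itemize}
\item[(i)] The assignment $\rho\mapsto\rho\circ I$ is a bijection from measures of height $h$ to measures of height $h+1$.
\item[(ii)] A measure of height $h$ is determined by its values on smooth projective varieties.
\end{itemize}
\end{maintheo}

There are two ingredients. The first is the triangularity of the inertia operator, an idea due to Behrend and Ronagh~\cite{BeRo}. We apply it not only to stacks but also to the relations that define the height, and this gives part~(i).

The second is the destackification theorem of Bergh~\cite{Ber} and Bergh--Rydh~\cite{BR}. A direct induction with this theorem does not prove part~(ii), because the centers of the blow-ups have non-trivial generic stabilizers, and removing these raises the dimension again. In height one, however, there is a weighted sum over the boundary strata in which the contributions of all centers cancel. For ordinary blow-ups of varieties, this is the computation used by Borisov and Libgober~\cite{BL} and by Kawamata~\cite[\S\,7]{Kaw2}. Height one is exactly what makes it work for root constructions as well. Part~(i) then carries the result to all heights.

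\bigskip

Section~\ref{sec:not} fixes notation and states the results that we quote. In Section~\ref{sec:height}, we study the inertia operator and prove Theorem~\ref{thmE}(i). In Section~\ref{sec:one}, we treat measures of height one and prove Theorem~\ref{thmE}(ii). Theorems~\ref{thmA}--\ref{thmD} are deduced in Section~\ref{sec:main}.

\section{Terminology and conventions}\label{sec:not}

By a {\it stack}, we mean a smooth proper Deligne--Mumford stack over $k$ with projective coarse space. It may be disconnected or empty. By~\cite[Theor.\,4.4, Theor.\,5.3]{Kre}, these are the smooth projective Deligne--Mumford stacks. In particular, each of them carries a vector bundle on whose fibers all stabilizers act faithfully. \'Etale locally on the coarse space, a stack has the form $[U/G]$ with $U$ smooth and connected and $G$ finite.

An {\it orbifold} is a connected stack with trivial generic stabilizer. If $X$ is the coarse space of an orbifold $\cX$, then $K_{\cX}$ is the pull-back of $K_X+B$, where a prime divisor with generic stabilizer of order $r$ has coefficient $1-1/r$ in $B$. Two orbifolds are {\it $K$-equivalent} if the corresponding pairs $(X,B)$ are crepant birational. This means that there is an isomorphism of their function fields over $k$ that preserves the log discrepancies of all divisorial valuations.

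\medskip

For a vector bundle $\cV$ on $\cX$, we denote the stack of lines in $\cV$ by $\PP(\cV)$. For a line bundle $L$, the objects of the {\it root gerbe} $\cX_{r^{-1}L}$ are triples $(x,M,\phi)$, where $x$ is an object of $\cX$, $M$ is a line bundle, and $\phi\colon M^{\otimes r}\to x^*L$ is an isomorphism. For a smooth divisor $\cD\subset\cX$, the objects of the {\it root stack} $\cX_{r^{-1}\cD}$ are such triples for $L=\cO(\cD)$ together with a section $t$ of $M$ for which $\phi(t^r)$ is the canonical section of $x^*\cO(\cD)$. Its exceptional divisor $t=0$ is the gerbe of $r$-th roots of $\cO(\cD)|_{\cD}$.

A {\it stacky blow-up} is either a root stack in a smooth divisor or an ordinary blow-up in a smooth closed substack. In the second case, the components of the center may have any codimension, and blowing up a connected component of $\cX$ removes it. The class of stacks is closed under all of these constructions and under taking the inertia stack.

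\medskip

The group $K_0(\DM)$ is generated by the classes $\{\cX\}$ of stacks subject to $\{\varnothing\}=0$ and
$$
\{\widetilde\cX\}-\{\cE\}=\{\cX\}-\{\cZ\}\,,
$$
where $\widetilde\cX\to\cX$ is a stacky blow-up with center $\cZ$ and exceptional divisor $\cE$. We use the following facts from~\cite[\S\S\,3.1--3.4, \S\,4.2]{BGLL}. The Grothendieck group $K_0(\Var^G_k)$ of $G$-varieties is generated by smooth projective $G$-varieties, and $X\mapsto\{[X/G]\}$ defines a homomorphism
$$
\alpha^G\colon K_0(\Var_k^G)\longrightarrow K_0(\DM)\,.
$$
Taking the class of the derived category defines a homomorphism $\mu\colon K_0(\DM)\to K_0(\DG)$, and $\mu^G=\mu\circ\alpha^G$. For any homomorphism $\rho$ on $K_0(\DM)$, we put $\rho^G:=\rho\circ\alpha^G$. Unless we say otherwise, $\mu$ is regarded as taking values in $K_0(\DG)_{\Q}$.

\medskip

A {\it standard pair} $(\cX,\cD)$ is a stack with a simple normal crossing divisor. A smooth closed substack $\cZ$ has {\it normal crossings} with $\cD$ if, in suitable \'etale local coordinates, $\cZ$ and the components of $\cD$ are coordinate subspaces. An {\it admissible blow-up} of $(\cX,\cD)$ is either a root construction in a component of $\cD$, or the blow-up of a connected smooth center of positive codimension that has normal crossings with $\cD$. The new divisor is the union of the strict transform of $\cD$ and the exceptional divisor.

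We need the following two theorems. The first is the orbifold case of~\cite[Theor.\,B]{BR}; see also~\cite{Ber}.

\begin{theo}[Destackification]\label{thm:destack}
Let $(\cX,\cD)$ be a standard pair with $\cX$ an orbifold. There is a sequence of admissible blow-ups $(\cY,\cE)\to(\cX,\cD)$ such that the coarse spaces $(Y,E)$ of $(\cY,\cE)$ form a standard pair, and $(\cY,\cE)$ is obtained from $(Y,E)$ by root constructions in the components of $E$.
\end{theo}

The second is proved in~\cite[Theor.\,0.3.1]{AKMW} and~\cite{Wlo}.

\begin{theo}[Weak factorization]\label{thm:wf}
Let $Y$ and $Y'$ be smooth projective varieties with a common dense open subset $U$, whose complements are simple normal crossing divisors. There are smooth projective compactifications $Y=V_0,V_1,\ldots,V_l=Y'$ of $U$ such that each $(V_j,V_j\smallsetminus U)$ is a standard pair, any two consecutive pairs differ by an ordinary admissible blow-up with center outside $U$, and each $V_j$ has a morphism to $Y$ or to $Y'$ that is the identity on $U$.
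\end{theo}

\section{Inertia and height}\label{sec:height}

\subsection{Measures of a given height}

Let $F$ be the $\Q$-vector space whose basis is the set of isomorphism classes of connected stacks. For an arbitrary stack, $\{\cX\}\in F$ is the sum of the classes of its connected components. For connected $\cX$, consider the following elements of $F$:
\begin{align*}
b(\cX,\cZ)&:=\{\Bl_{\cZ}\cX\}-\{\cE\}-\{\cX\}+\{\cZ\}\,,\\
b_r(\cX,\cD)&:=\{\cX_{r^{-1}\cD}\}-\{\cE\}-\{\cX\}+\{\cD\}\,,\\
p(\cX,\cV)&:=\{\PP(\cV)\}-\rk(\cV)\cdot\{\cX\}\,,\\
q_{r,h}(\cX,L)&:=\{\cX_{r^{-1}L}\}-r^h\cdot\{\cX\}\,.
\end{align*}
Here $\cZ$ is a smooth closed substack, $\cD$ is a smooth divisor, $\cE$ is the respective exceptional divisor, $\cV$ is a vector bundle, and $L$ is a line bundle. The quotient of $F$ by the elements of the first two types is $K_0(\DM)_{\Q}$.

\begin{defi}\label{def:height}
Let $h\in\Z$. A linear map $\rho$ from $F$ to a $\Q$-vector space is a {\it measure of height $h$} if it vanishes on all elements $b$, $b_r$, $p$, and $q_{r,h}$, where $r\geqslant1$.
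\end{defi}

\begin{lemma}\label{lem:mu}
The categorical measure $\mu$ has height one.
\end{lemma}
\begin{proof}
It vanishes on $b$ and $b_r$, being defined on $K_0(\DM)$. The derived category of $\PP(\cV)$ has a semiorthogonal decomposition into $\rk(\cV)$ copies of the derived category of $\cX$, see~\cite{Ela} or~\cite{BS}. A coherent sheaf on $\cX_{r^{-1}L}$ splits according to the $r$ characters of the group of $r$-th roots of unity. Tensoring with a power of the tautological root of $L$ identifies each of the $r$ resulting categories with the category of coherent sheaves on $\cX$. Hence $\mu$ vanishes on $p$ and on $q_{r,1}$.
\end{proof}

\subsection{The inertia operator}

The objects of $I\cX$ are pairs $(x,g)$, where $g$ is an automorphism of an object $x$ of $\cX$. The morphism $I\cX\to\cX$ is representable and finite, and locally we have
\begin{equation}\label{eq:localI}
I[U/G]=\coprod_{[g]\in C(G)}[U^g/Z(g)]\,.
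\end{equation}
We denote the linear operator $\{\cX\}\mapsto\{I\cX\}$ on $F$ by $I$ as well.

Let $\cX$ be connected and let $I^{\gen}\cX$ be the union of the components of $I\cX$ of dimension $\dim\cX$. Locally it equals $[(U\times N)/G]$, where $N$ is the kernel of the action on $U$. So it is a finite \'etale group scheme over $\cX$, whose degree $n(\cX)$ is the order of the generic stabilizer. Let $s(\cX)$ be the number of its sections, that is, the number of components of $I\cX$ that map isomorphically onto $\cX$. The identity section shows that $1\leqslant s(\cX)\leqslant n(\cX)$. Define the {\it complexity} of $\cX$ as the triple
$$
\big(\dim\cX,\;n(\cX),\;n(\cX)-s(\cX)\big)\,.
$$
We order such triples lexicographically, which is a well-ordering. A filtration of this kind is used in~\cite{BeRo} to diagonalize the inertia operator on the Grothendieck group of stacks.

\begin{lemma}\label{lem:triang}
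Let $\cX$ be a connected stack and let $\cY$ be a component of $I\cX$. Then either $\cY\to\cX$ is an isomorphism, or $\cY$ has smaller complexity than $\cX$.
\end{lemma}
\begin{proof}
We may assume that $\dim\cY=\dim\cX$. Then $\cY\to\cX$ is representable, finite, and \'etale. Hence $I^{\gen}\cY$ is an open and closed subgroup of $I^{\gen}\cX\times_{\cX}\cY$, and $n(\cY)\leqslant n(\cX)$. So we may also assume that $n(\cY)=n(\cX)$, that is,
$$
I^{\gen}\cY=I^{\gen}\cX\times_{\cX}\cY\,.
$$
Distinct sections of $I^{\gen}\cX$ then pull back to distinct sections of $I^{\gen}\cY$. The inclusion $\cY\subset I^{\gen}\cX$ also defines a section of $I^{\gen}\cY$. If this section is the pull-back of a section $\sigma$, then $\cY=\sigma(\cX)$, and $\cY\to\cX$ is an isomorphism. Otherwise $s(\cY)>s(\cX)$.
\end{proof}

\begin{prop}\label{prop:bij}
The operator $I\colon F\to F$ is bijective.
\end{prop}
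\begin{proof}
By Lemma~\ref{lem:triang}, for connected $\cX$ the element $I\{\cX\}-s(\cX)\{\cX\}$ is a finite sum of classes of smaller complexity. Since $s(\cX)\ne0$, surjectivity follows by induction on the complexity. For injectivity, look at the terms of maximal complexity in a non-zero element of $F$.
\end{proof}

The same induction applies to stacks with additional data. Below, a {\it datum} on $\cX$ is an object of one of the following fixed kinds: a smooth closed substack, a smooth divisor, or a vector bundle of a fixed rank. For a component $\cY$ of $I\cX$, we write $\delta|_{\cY}$ for the pull-back of a datum $\delta$, whenever this is a datum of the same kind.

\begin{lemma}\label{lem:vanish}
Let $\varphi$ be a function on isomorphism classes of pairs $(\cX,\delta)$, where $\cX$ is a connected stack and $\delta$ is a datum on it, with values in a $\Q$-vector space. Suppose that for each pair there is a set $T$ of components of $I\cX$, containing the identity section, such that
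$$
\sum_{\cY\in T}\varphi(\cY,\delta|_{\cY})=0\,.
$$
Then $\varphi=0$.
\end{lemma}
\begin{proof}
Use induction on the complexity of $\cX$. By Lemma~\ref{lem:triang}, each term of the sum either vanishes or comes from a pair isomorphic to $(\cX,\delta)$. There is at least one term of the second kind. So a positive multiple of $\varphi(\cX,\delta)$ is zero.
\end{proof}

\subsection{Inertia of the defining relations}

For a vector bundle $\cV$ on $\cX$, the tautological automorphism $g$ acts on the pull-back of $\cV$ to $I\cX$. This pull-back is the direct sum of the eigenbundles $\cV_{\zeta}$, where $\zeta$ runs over the roots of unity in $k$.

\begin{prop}\label{prop:rel}
Let $\cX$ be connected and let $\cY$ run over the components of $I\cX$. The following equalities hold in $F$:
\begin{itemize}
\item[(i)] $I\,p(\cX,\cV)=\sum_{\cY}\sum_{\zeta}p(\cY,\cV_{\zeta}|_{\cY})$;
\item[(ii)] $I\,q_{r,h+1}(\cX,L)=r\cdot\sum_{\cY}q_{r,h}(\cY,L|_{\cY})$;
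\item[(iii)] $I\,b(\cX,\cZ)=\sum_{\cY}b(\cY,\cZ|_{\cY})$;
\item[(iv)] $I\,b_r(\cX,\cD)=\sum_{\cY}b_r(\cY,\cD|_{\cY})$, where only the components that do not map into $\cD$ are taken. For these, $\cD|_{\cY}$ is a smooth, possibly empty, divisor.
\end{itemize}
\end{prop}
\begin{proof}
$(i)$ An object of $I\PP(\cV)$ is an object $(x,g)$ of $I\cX$ together with a $g$-invariant line in $x^*\cV$. Hence
\begin{equation}\label{eq:IP}
I\PP(\cV)=\coprod_{\zeta}\PP(\cV_{\zeta})\,.
\end{equation}
On each $\cY$, the ranks of the eigenbundles add up to $\rk(\cV)$.

$(ii)$ Let $\chi(g)$ be the scalar by which $g$ acts on $x^*L$. It is a root of unity and is constant on each $\cY$. An automorphism of an object $(x,M,\phi)$ of $\cX_{r^{-1}L}$ is a pair $(g,u)$, where $u$ is a scalar automorphism of $M$ with $u^r=\chi(g)$. This equation has $r$ distinct solutions in $k$. So the part of $I(\cX_{r^{-1}L})$ over $\cY$ is the disjoint union of $r$ copies of the gerbe of $r$-th roots of $L|_{\cY}$.

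$(iii)$ The pull-back of $\cZ$ to $I\cX$ is $I\cZ$, so it is smooth. Let $\cN$ be the normal bundle of $\cZ$. By~\eqref{eq:localI}, the normal bundle of $I\cZ$ in $I\cX$ is the eigenbundle $\cN_1$. Put $\cR:=\coprod_{\zeta\ne1}\PP(\cN_{\zeta})$. We claim that
\begin{equation}\label{eq:IBl}
I(\Bl_{\cZ}\cX)=\Bl_{I\cZ}(I\cX)\sqcup\cR\,,\qquad I\cE=\PP(\cN_1)\sqcup\cR\,.
\end{equation}
The second equality is~\eqref{eq:IP}. Since a blow-up is representable, both sides of the first one are reduced closed substacks of $\Bl_{\cZ}\cX\times_{\cX}I\cX$, and we can compare them locally. Let $Z\subset U$ be the local center and let $E$ be its exceptional divisor. The fixed locus $(\Bl_ZU)^g$ is the union of $E^g$ and the strict transform of $U^g$. This strict transform is $\Bl_{Z^g}U^g$, and it meets $E$ exactly in the projectivization of the $g$-invariant part of the normal bundle. This proves~\eqref{eq:IBl}.

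Now $\PP(\cN_1)$ is the exceptional divisor of $\Bl_{I\cZ}(I\cX)$, and the two copies of $\cR$ cancel in $I\,b(\cX,\cZ)$.

$(iv)$ Define $\chi$ as in $(ii)$ for $L=\cO(\cD)$. If $\chi\ne1$ on $\cY$, then the canonical section of $L$, being $g$-invariant, vanishes on $\cY$. So $\cY$ is a component of $I\cD$. If $\chi=1$ on $\cY$, then at the points over $\cD$ the automorphism $g$ acts trivially on the normal line of $\cD$. So $\cY$ is transversal to $\cD$. Let $\cX'\subset I\cX$ be the union of the components with $\chi=1$ and let $\cD'\subset\cX'$ be the pull-back of $\cD$. We have shown that $\cD'$ is a smooth divisor and that
$$
\{I\cX\}-\{I\cD\}=\{\cX'\}-\{\cD'\}\,.
$$

An automorphism of an object $(x,M,\phi,t)$ of $\cX_{r^{-1}\cD}$ is a pair $(g,u)$ with $u^r=\chi(g)$ and $ut=t$. The root of unity $u$ is locally constant. The locus $u=1$ in $I(\cX_{r^{-1}\cD})$ is $\cX'_{r^{-1}\cD'}$, and it meets $I\cE$ in its exceptional divisor $\cE'$. On the locus $u\ne1$ we have $t=0$, so this locus is contained in $I\cE$. Therefore
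$$
\{I(\cX_{r^{-1}\cD})\}-\{I\cE\}=\{\cX'_{r^{-1}\cD'}\}-\{\cE'\}\,.
$$
Subtracting the two displayed equalities gives the result.
\end{proof}

\subsection{Shifting the height}

\begin{theo}\label{thm:shift}
A linear map $\rho$ on $F$ is a measure of height $h$ if and only if $\rho\circ I$ is a measure of height $h+1$.
\end{theo}
\begin{proof}
If $\rho$ has height $h$, then $\rho\circ I$ has height $h+1$ by Proposition~\ref{prop:rel}.

Conversely, suppose that $\rho\circ I$ has height $h+1$. Then $\rho$ vanishes on the right hand sides of all four equalities in Proposition~\ref{prop:rel}. In parts $(ii)$, $(iii)$, and $(iv)$, the sum runs over a set of components that contains the identity section. So Lemma~\ref{lem:vanish}, applied for each fixed $r$, shows that $\rho$ vanishes on $q_{r,h}$, $b$, and $b_r$.

It remains to show that $\rho\big(p(\cX,\cV)\big)=0$. We use induction on $m=\rk(\cV)$, the case $m=0$ being trivial. By the inductive hypothesis, $\rho$ kills every term of Proposition~\ref{prop:rel}$(i)$ whose eigenbundle has rank less than $m$. What remains is
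$$
\sum_{\cY\in T}\rho\big(p(\cY,\cV|_{\cY})\big)=0\,,
$$
where $T$ is the set of components on which $g$ acts on $\cV$ by a scalar. This set contains the identity section, and Lemma~\ref{lem:vanish} for bundles of rank $m$ finishes the proof.
\end{proof}

Theorem~\ref{thmE}(i) follows from Theorem~\ref{thm:shift} and Proposition~\ref{prop:bij}.

\section{Measures of height one}\label{sec:one}

Throughout this section, $\rho$ is a measure of height one.

\subsection{Weighted pairs}

\begin{defi}
A {\it weighted pair} $(\cX,\cD,a)$ is a standard pair together with a weight $a_i\in\Q_{>0}\cup\{\infty\}$ for each irreducible component $\cD_i$, $i\in\Lambda$, of $\cD$. For $J\subset\Lambda$, put
$$
\cD_J:=\bigcap_{j\in J}\cD_j\,,\qquad t_j:=\frac1{a_j}-1\,,\qquad t^J:=\prod_{j\in J}t_j\,,
$$
where $\cD_{\varnothing}=\cX$ and $1/\infty=0$. The {\it stringy measure} of the weighted pair is
$$
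\rho_{\st}(\cX,\cD,a):=\sum_{J\subset\Lambda}t^J\rho(\cD_J)\,.
$$
\end{defi}

The finite weights play the role of log discrepancies, and the components of infinite weight are thought of as removed from $\cX$. Adding or deleting a component of weight one does not change $\rho_{\st}$.

Weights are transformed under admissible blow-ups as follows. Under the $r$-th root construction in $\cD_i$, the exceptional divisor replaces $\cD_i$ and has weight $ra_i$. Under the blow-up of a center $\cZ$ of codimension $c$, the exceptional divisor has weight
\begin{equation}\label{eq:weight}
a_0:=c+\sum_{i\in S}(a_i-1)\,,\qquad S:=\{i\in\Lambda\mid\cZ\subset\cD_i\}\,.
\end{equation}
This is positive, because $|S|\leqslant c$ and $c\geqslant1$. In both cases, all other weights are unchanged.

\begin{lemma}\label{lem:invariance}
Admissible blow-ups preserve $\rho_{\st}$.
\end{lemma}
\begin{proof}
First consider the $r$-th root construction in $\cD_i$. Group the subsets of $\Lambda$ in pairs $J$ and $J'=J\cup\{i\}$ with $i\notin J$. The stratum $\cD_J$ is replaced by its $r$-th root stack in $\cD_{J'}$, and $\cD_{J'}$ is replaced by the exceptional divisor of this root stack. As $\rho$ has height one, the measures of the new strata are $\rho(\cD_J)+(r-1)\rho(\cD_{J'})$ and $r\rho(\cD_{J'})$. Their joint contribution is $t^J$ times
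$$
\rho(\cD_J)+(r-1)\rho(\cD_{J'})+\Big(\frac1{ra_i}-1\Big)r\rho(\cD_{J'})=\rho(\cD_J)+t_i\,\rho(\cD_{J'})\,,
$$
which is the contribution of the old strata.

Now consider the blow-up of $\cZ$, with $c$, $S$, and $a_0$ as in~\eqref{eq:weight}. Write $J=J_1\sqcup J_2$, where $J_1\subset S$ and $J_2\subset\Lambda\smallsetminus S$. By the normal crossing condition, $\cZ\cap\cD_J$ equals $\cZ_{J_2}:=\cZ\cap\cD_{J_2}$, and this is a smooth substack of codimension $c-|J_1|$ in $\cD_J$. The intersection $\widetilde\cD_J$ of the strict transforms is the blow-up of $\cD_J$ in $\cZ_{J_2}$, and $\widetilde\cD_J\cap\cE$ is its exceptional divisor. Hence
\begin{align*}
\rho(\widetilde\cD_J\cap\cE)&=(c-|J_1|)\,\rho(\cZ_{J_2})\,,\\
\rho(\widetilde\cD_J)&=\rho(\cD_J)+(c-|J_1|-1)\,\rho(\cZ_{J_2})\,.
\end{align*}
These formulas hold for $|J_1|=c$ as well. It follows that $\rho_{\st}$ changes by
$$
\sigma\cdot\sum_{J_2\subset\Lambda\smallsetminus S}t^{J_2}\rho(\cZ_{J_2})\,,\qquad\text{where}\qquad\sigma:=\sum_{J_1\subset S}t^{J_1}\Big(\frac{c-|J_1|}{a_0}-1\Big)\,.
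$$
Let us show that $\sigma=0$. Put $P:=\sum_{J_1\subset S}t^{J_1}=\prod_{i\in S}a_i^{-1}$. If some $a_i$ with $i\in S$ is infinite, then $a_0=\infty$ and $\sigma=-P=0$. Otherwise we have
$$
\sum_{J_1\subset S}|J_1|\,t^{J_1}=P\sum_{i\in S}\frac{t_i}{1+t_i}=P\sum_{i\in S}(1-a_i)=P\,(c-a_0)\,,
$$
and so $\sigma=\big(cP-(c-a_0)P\big)/a_0-P=0$.
\end{proof}

\subsection{Crepant invariance}

Let $(\cX,\cD,a)$ be a weighted pair with $\cX$ an orbifold. Let $\cX^{\circ}$ be the complement to the components of infinite weight and let $X^{\circ}$ be its coarse space, which is a normal $\Q$-factorial variety. Let $\Delta$ be the $\Q$-divisor on $X^{\circ}$ such that $K_{X^{\circ}}+\Delta$ pulls back to
\begin{equation}\label{eq:logcan}
K_{\cX^{\circ}}+\sum_{a_i<\infty}(1-a_i)\cD_i\,.
\end{equation}
For a divisorial valuation $v$ of the function field of $\cX$, let $A(v)$ be the log discrepancy of $v$ with respect to $(X^{\circ},\Delta)$ if $v$ has a center on $X^{\circ}$, and put $A(v):=\infty$ otherwise. We call $A$ the {\it discrepancy function} of the weighted pair.

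An admissible blow-up $f\colon\widetilde\cX\to\cX$ does not change $A$. Indeed, the rule for the weights gives $\widetilde\cX^{\circ}=f^{-1}(\cX^{\circ})$. It also makes the divisor~\eqref{eq:logcan} pull back to the corresponding divisor on $\widetilde\cX^{\circ}$, because $K_{\widetilde\cX}-f^*K_{\cX}$ equals $(c-1)\cE$ for an ordinary blow-up and $(r-1)\cE$ for a root construction.

\begin{theo}\label{thm:crepant}
Let $\rho$ be a measure of height one.
\begin{itemize}
\item[(i)] For any weighted pair on an orbifold, there is a weighted pair on a smooth projective variety, independent of $\rho$, with the same function field, the same discrepancy function, and the same stringy measure.
\item[(ii)] The stringy measure of a weighted pair on an orbifold depends only on the function field and the discrepancy function.
\end{itemize}
\end{theo}
\begin{proof}
$(i)$ Apply Theorem~\ref{thm:destack} and transform the weights along the sequence of admissible blow-ups. We get a weighted pair $(\cY,\cE,a)$, where $\cY$ is obtained from a smooth projective variety $Y$ by taking roots of some orders $r_i$ in the components $E_i$ of $E$. Give $E_i$ the weight $a_i/r_i$. Then $(\cY,\cE,a)$ is obtained by admissible blow-ups both from the original weighted pair and from this weighted pair on $Y$. Now use Lemma~\ref{lem:invariance}.

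$(ii)$ By part $(i)$, it is enough to compare two weighted pairs on smooth projective varieties $Y$ and $Y'$ with the same function field and the same discrepancy function $A$. This is essentially~\cite[Theor.\,7.2]{Kaw2}; we give the argument because we allow infinite weights. Note that $A$ is positive, since the boundaries have simple normal crossings and the weights are positive.

Choose a common dense open subset $U$ disjoint from both boundaries. By embedded resolution of singularities, after ordinary admissible blow-ups outside $U$ and after adding components of weight one, we may assume that the boundaries are $Y\smallsetminus U$ and $Y'\smallsetminus U$. Take the varieties $V_j$ from Theorem~\ref{thm:wf}, and give each component of $V_j\smallsetminus U$ the weight prescribed by $A$. Since $V_j$ maps to $Y$ or to $Y'$, this weighted pair is a crepant pull-back of one of the given ones, and its discrepancy function is again $A$. Therefore the weights on consecutive varieties are related by the rule~\eqref{eq:weight}. By Lemma~\ref{lem:invariance}, all these pairs have the same stringy measure.
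\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}(ii)]
It is enough to show that a measure $\rho$ of height $h$ that vanishes on smooth projective varieties is zero. The operator $I$ is bijective and fixes the classes of varieties. So, by Theorem~\ref{thm:shift}, we may replace $\rho$ by $\rho\circ I^{1-h}$ and assume that $h=1$.

By Theorem~\ref{thm:crepant}$(i)$ applied with the empty divisor, $\rho$ vanishes on orbifolds. Let $\cX$ be any connected stack and let $\cV$ be a vector bundle on it with faithful action of the stabilizers. A finite group acts freely on a dense open subset of a faithful representation, so $\PP(\cV\oplus\cO)$ is an orbifold. Hence
$$
\big(\rk(\cV)+1\big)\cdot\rho(\cX)=\rho\big(\PP(\cV\oplus\cO)\big)=0\,.\qedhere
$$
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Atiyah--Segal formula}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Using Proposition~\ref{prop:bij}, put
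$$
\nu:=\mu\circ I^{-1}\,.
$$
By Lemma~\ref{lem:mu} and Theorem~\ref{thm:shift}, $\nu$ is a measure of height zero. In other words, it is defined on $K_0(\DM)$ and satisfies conditions (ii) and (iii). It satisfies condition (i), because $I$ fixes the classes of varieties. By Theorem~\ref{thmE}(ii), no other homomorphism has these properties. The equality $\mu(\cX)=\nu(I\cX)$ holds by construction.

For a smooth projective $G$-variety, this equality together with~\eqref{eq:localI} gives~\eqref{eq:AS}. Both sides of~\eqref{eq:AS} are homomorphisms on $K_0(\Var^G_k)$, because taking $g$-fixed points respects $G$-invariant stratifications. As this group is generated by smooth projective $G$-varieties, formula~\eqref{eq:AS} holds for all $G$-varieties.
\end{proof}

\begin{remark}
The diagonal entries $s(\cX)$ of the operator $I$ are orders of subgroups of stabilizers. So the same definition gives elements $\nu^{Z(g)}(X^g)$ of $K_0(\DG)\otimes\Z[1/|G|]$ that satisfy~\eqref{eq:AS}. Other denominators enter only when these elements are expressed through varieties.
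\end{remark}

\subsection{The McKay correspondence}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose a smooth projective $G$-equivariant compactification $\overline X$ of $X$ whose boundary $D$ is a simple normal crossing divisor and is a union of smooth $G$-invariant divisors. It exists by equivariant resolution of singularities and~\cite[\S\,3.5]{BGLL}. Then $([\overline X/G],[D/G])$ is a standard pair on an orbifold. Give all its components infinite weight. By the inclusion--exclusion principle in $K_0(\Var^G_k)$, the stringy measure $\mu_{\st}$ of this weighted pair is $\mu^G(X)$.

Next, choose a smooth projective compactification $\overline Y$ of $Y$ such that $\overline Y\smallsetminus Y$ and the closures of the $E_i$ form a simple normal crossing divisor $D'$. Give the closure of $E_i$ the weight $a_i$ and give the components of $\overline Y\smallsetminus Y$ infinite weight. Decompose each closed stratum $D'_J$ into open strata. The coefficient of the open stratum indexed by $J$ becomes
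$$
\sum_{J'\subset J}t^{J'}=\prod_{j\in J}\frac1{a_j}\,,
$$
which is zero unless the stratum lies in $Y$. So the stringy measure of the second weighted pair is the sum in the statement of the theorem.

Since $f$ is proper, a valuation has a center on $Y$ if and only if it has a center on $X/G$. For such a valuation, both discrepancy functions are equal to the log discrepancy with respect to $(X/G,B)$. Thus the formula follows from Lemma~\ref{lem:mu} and Theorem~\ref{thm:crepant}$(ii)$.

Finally, let $W\subset K_0(\DG)_{\Q}$ be the span of the categorical measures of smooth projective varieties. The compositions of $\mu$ and $\nu$ with the projection to $K_0(\DG)_{\Q}/W$ are measures of heights one and zero that vanish on varieties. By Theorem~\ref{thmE}(ii), they are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
$(i)$ Here $B=0$ and $K_Y=f^*K_{X/G}$. The proof of Theorem~\ref{thmB} uses only that $f$ is projective and birational, that $Y$ is smooth, and that the divisors $E_i$ have simple normal crossings. So it applies with $\Lambda=\varnothing$ and gives $\mu^G(X)=\mu(Y)$ in $K_0(\DG)_{\Q}$.

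$(ii)$ By the definition of $K$-equivalence, the pairs $(\cX,\varnothing)$ and $(\cX',\varnothing)$ have the same discrepancy function. So $\mu(\cX)=\mu(\cX')$ in $K_0(\DG)_{\Q}$ by Theorem~\ref{thm:crepant}$(ii)$.
\end{proof}

\begin{example}
Let $V$ be a faithful representation of $G$. The projective bundle formula gives
$$
\mu^G(V)=\mu^G\big(\PP(V\oplus k)\big)-\mu^G\big(\PP(V)\big)=\mu(BG)=|C(G)|\,.
$$
So the sum in Theorem~\ref{thmB} is the integer $|C(G)|$ for every log resolution of $(V/G,B)$, even when $V/G$ is not stably rational. If $G\subset\mathrm{SL}(V)$ and $Y$ is a projective crepant resolution of $V/G$, then $\mu(Y)=|C(G)|$ up to torsion.
\end{example}

\subsection{Classifying stacks and gerbes}

\begin{proof}[Proof of Theorem~\ref{thmD}]
$(i)$ First let $\cX=Y$ be a variety. The category of coherent sheaves on $Y\times BG$ is the direct sum of $|C(G)|$ copies of the category of coherent sheaves on $Y$, one for each irreducible representation. So Theorem~\ref{thmA} gives
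$$
|C(G)|\cdot\mu(Y)=\sum_{[g]\in C(G)}\nu\big(Y\times BZ(g)\big)\,.
$$
By induction on $|G|$, every term with $g$ non-central equals $\mu(Y)$. The remaining terms are all equal to $\nu(Y\times BG)$, and there is at least one of them. Hence $\nu(Y\times BG)=\mu(Y)$.

All constructions in Definition~\ref{def:height} commute with taking the product with $BG$. So $\cX\mapsto\nu(\cX\times BG)$ is a measure of height zero. It agrees with $\nu$ on varieties, and hence everywhere by Theorem~\ref{thmE}(ii).

$(ii)$ Put $E:=(X\times\PP(V))/H$. The stack $\mathcal P:=[(X\times\PP(V))/G]$ is the projectivization of a bundle of rank $d$ on $[X/G]$, so $\nu(\mathcal P)=d\cdot\nu^G(X)$. On the other hand, $\mathcal P$ is a gerbe over $E$ whose stabilizers $\Z/n\Z$ act faithfully on the tautological line bundle $M$. Therefore $M^{\otimes n}$ descends to a line bundle $L$ on $E$, and $M$ defines a morphism $\mathcal P\to E_{n^{-1}L}$ of gerbes over $E$. It is bijective on stabilizers, so it is an isomorphism. Thus $\nu(\mathcal P)=\nu(E)=\mu(E)$.
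\end{proof}

Our last example shows that the stacks in~\eqref{eq:AS} cannot be replaced by their coarse spaces, even for an effective action on a smooth projective variety.

\begin{example}
Keep the notation of Theorem~\ref{thmD}(ii) and of its proof. Only the $n$ elements of $\Z/n\Z$ have fixed points on $X$, so~\eqref{eq:AS} gives
\begin{equation}\label{eq:defect}
\mu^G(X)-\mu(X/^{\ex}G)=n\Big(\frac{\mu(E)}{d}-\mu(X/H)\Big)\,.
\end{equation}
This recovers the computation in~\cite[\S\,6.3]{BGLL}, where one also finds examples in which $\epsilon$ takes a non-zero value on~\eqref{eq:defect}.

Now put $W:=X\times\PP(V\oplus k)$. The action of $G$ on $W$ is effective, and
$$
\mu^G(W)=(d+1)\,\mu^G(X)=\frac{n(d+1)}{d}\,\mu(E)\,.
$$
Each non-trivial element of $\Z/n\Z$ contributes $E\sqcup X/H$ to the extended quotient of $W$. The complement to $E\sqcup X/H$ in $W/G$ is a $\mathbb G_m$-torsor over $E$, that is, a $\PP^1$-bundle with two disjoint sections removed. Its categorical measure is zero. Hence $\mu(W/^{\ex}G)=n\big(\mu(E)+\mu(X/H)\big)$, and the difference $\mu^G(W)-\mu(W/^{\ex}G)$ is again equal to~\eqref{eq:defect}.
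\end{example}

\end{document}
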